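\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{dt}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Euler classes and parallelotopes inscribed in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Every plane convex body has an inscribed parallelogram: take two parallel chords of the same length. In general, a \emph{$k$-parallelotope} is the convex hull of $2^k$ points $p\pm a_1\pm\dots\pm a_k$, with $a_1,\dots,a_k$ linearly independent. It is \emph{inscribed} in a convex body $K$ if all its vertices lie on $\partial K$. The three-dimensional case was settled in 1954 by Bielecki and Radziszewski.

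\begin{pr}[\cite{BR}]\label{BR}
Every convex body $K\subset\R^3$ has an inscribed $3$-parallelotope. Its volume can be taken to be at least a fixed fraction of the volume of $K$.
\end{pr}

Does every convex body in $\R^n$ have an inscribed $n$-parallelotope? The problem has $n(n+1)$ unknowns and $2^n$ equations, and this count separates two ranges:
\begin{enumerate}
\item For $n\geq5$ the problem is overdetermined and the answer is negative. We include a proof, but claim no novelty for this range.
\item For $n=4$ there are $20$ unknowns and $16$ equations, so the solutions should form a four-dimensional family. To our knowledge this case has remained open.
\end{enumerate}

We decide the case $n=4$, and find the exact dimension in which $4$-parallelotopes become unavoidable.

\begin{thm}\label{neg}
There is a convex body in $\R^4$, with real analytic boundary of positive curvature, which has no inscribed $4$-parallelotope. Every convex body in $\R^n$ has an inscribed $n$-parallelotope if and only if $n\leq3$.
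\end{thm}

\begin{thm}\label{pos}
Let $k\geq3$ and $n\geq 2^{k-2}+1$. Every convex body in $\R^n$ which contains a ball of radius $r$ has an inscribed $k$-parallelotope of $k$-dimensional volume at least $c_kr^k$, where
\[
c_k=\frac{\pi}{49}\,2^{-(k-2)(k+1)/2}.
\]
\end{thm}

Theorem \ref{pos} assumes neither smoothness nor symmetry. Let $n(k)$ be the least $n$ such that every convex body in $\R^n$ has an inscribed $k$-parallelotope. Taking sections shows that the property then holds in all higher dimensions.

\begin{co}
One has $k+1\leq n(k)\leq2^{k-2}+1$ for $k\geq4$. In particular
\[
n(2)=2,\qquad n(3)=3,\qquad n(4)=5 .
\]
\end{co}

The article is organized as follows.

In the first section we construct a family of configurations of $2^k$ points on $\partial K$, by lifting a plane parallelogram repeatedly along parallel chords of equal length. A section of a vector bundle measures how far such a configuration is from being a parallelotope.

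In the second section we show that this section has a zero of controlled volume whenever the mod $2$ Euler class of the bundle is non-zero. The volume bound is what allows the passage to bodies with corners. Stiefel--Whitney classes have been applied to related three-dimensional problems by Hausel, Makai and Sz\H ucs \cite{HMS}; see also \cite{Ku}, and \cite[\S11]{KW} for background.

The third section computes the Euler class. The representation which occurs, and the use of Dickson polynomials, are familiar from equipartitions of measures by hyperplanes \cite{Ra}, \cite{MVZ}. The symmetry which exchanges the two sides of the initial parallelogram plays an essential role.

The fourth section proves Theorem \ref{neg}. Its algebraic input is a recent theorem of Sober\'on \cite{So} on a cubic and a quartic form in four variables. He used it to disprove Gr\"unbaum's equipartition conjecture in $\R^4$, by perturbing a Gaussian measure with these two forms. We follow his strategy with the ball in place of the Gaussian. The new issue is that inscribed parallelotopes can be arbitrarily thin, and we handle it by an integral identity which is uniform in the edge lengths.

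\medskip
Two questions are left open:
\begin{enumerate}
\item What is $n(5)$? Our bounds give $6\leq n(5)\leq9$, and we do not claim that Theorem \ref{pos} is sharp for $k\geq5$.
\item Is there a convex \emph{polytope} in $\R^4$ without inscribed $4$-parallelotopes? The property of our examples is stable under $C^4$-small perturbations, but this does not cover polytopal approximation.
\end{enumerate}

\section{Configurations on the boundary and the defect section}

\subsection{Chords of half the maximal length}

Let $C$ be a strictly convex body in a Euclidean space $H$ of dimension at least $2$, let $u\in H$ be a unit vector, and let $\bar C$ be the orthogonal projection of $C$ to $u^\perp$. For $x\in\bar C$ write
\[
C\cap(x+\R u)=\{x+tu\ :\ |t-\mu(x)|\leq\ell(x)\}.
\]
Put $h:=\frac12\max\ell$ and $C^u:=\{x\in\bar C:\ell(x)\geq h\}$. Replacing $u$ by $-u$ changes the sign of $\mu$ and leaves $\ell$, $h$, $C^u$ unchanged.

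\begin{lm}\label{half}
The set $C^u$ is a strictly convex body in $u^\perp$, and
\[
x+(\mu(x)\pm h)u\in\partial C\qquad\text{for all }x\in\partial C^u.
\]
If $C$ contains a ball of radius $r$, then $2h\geq r$ and $C^u$ contains a ball of radius $r/2$.
\end{lm}

\begin{proof}
Since $C$ is strictly convex, $\ell$ is continuous, strictly concave, and zero on $\partial\bar C$. Hence $C^u$ is a strictly convex body contained in the interior of $\bar C$, with boundary $\{\ell=h\}$. This gives the first statement. If $\ell$ attains its maximum at $x_0$, concavity gives $\frac12(x_0+\bar C)\subset C^u$. Finally $2h=\max\ell\geq r$.
\end{proof}

The functions $\mu+\ell$ and $\mu-\ell$ describe the upper and the lower boundary of $C$. On compact subsets of the interior of $\bar C$ they vary uniformly when $C$ varies in the Hausdorff metric and $u$ varies in the sphere. Therefore $h$, $C^u$ and the values of $\mu$ on $C^u$ depend continuously on $(C,u)$.

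\subsection{Inscribed parallelograms}

Let $D$ be a strictly convex body in a Euclidean plane. A \emph{labelled parallelogram} in $D$ is a triple $P=(c,a,b)$ with $a,b$ linearly independent and $c\pm a\pm b\in\partial D$. Let $\lambda_a$ be the ratio of $2|a|$ to the length of the longest chord of $D$ parallel to $a$, and define $\lambda_b$ in the same way.

By strict concavity of the chord length, the longest chord in a given direction is unique, and every smaller positive length is attained by exactly two chords in that direction. This proves:

\begin{re}\label{param}
One has $0<\lambda_a<1$. For every orthonormal basis $(q_1,q_2)$ and every $\lambda\in(0,1)$ there is exactly one labelled parallelogram with
\[
a\in\R_{>0}\,q_1,\qquad\langle b,q_2\rangle>0,\qquad\lambda_a=\lambda .
\]
It depends continuously on $(D,q_1,q_2,\lambda)$.
\end{re}

\begin{lm}\label{plane}
Let $P$ be a labelled parallelogram in $D$.
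\begin{enumerate}
\item The inequalities $\lambda_a\leq\frac14$ and $\lambda_b\leq\frac14$ cannot both hold.
\item If $\lambda_a\geq\frac14$ and $\lambda_b\geq\frac14$, then $\area(P)\geq\frac1{49}\area(D)$.
\end{enumerate}
\end{lm}

\begin{proof}
Both statements are affinely invariant, so we may suppose $P=[0,1]^2$. No point of $D$ has both coordinates outside $[0,1]$, because otherwise a vertex of $P$ would be interior to $D$.

(1) If both inequalities hold, $D$ has a horizontal and a vertical chord of length at least $4$. After a symmetry of the square, $D$ contains points $(x,y)$ and $(x',y')$ with $x,y'\geq\frac52$. Then $y,x'\in[0,1]$, and both coordinates of the midpoint are at least $\frac54$. This is a contradiction.

(2) Let $(x,y)\in D$ with $x>1$. Then $y\in[0,1]$, so $D$ contains the segment from $(0,y)$ to $(x,y)$, and therefore $x\leq4$. The same argument on the other three sides gives $D\subset[-3,4]^2$.
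\end{proof}

\subsection{The defect section}

Fix $n\geq k\geq3$ and put $m:=k-2$. Let $K\subset\R^n$ be a strictly convex body which contains the ball of radius $r$ centred at $0$.

Let $u_1,\dots,u_m$ be orthonormal vectors, and let $Q$ be a linear $2$-plane orthogonal to them. Define
\[
K_0:=K\cap(\R u_1\oplus\dots\oplus\R u_m\oplus Q),\qquad K_j:=(K_{j-1})^{u_j}\quad(1\leq j\leq m),
\]
and denote by $\mu_j$, $h_j$ the data of the $j$-th step. The boundary of $K_j$ is always taken in its own ambient subspace. Note that $\partial K_0\subset\partial K$, and that $K_m$ is a strictly convex body in $Q$.

Let $E$ be the space of all tuples $e=(u_1,\dots,u_m,Q,P)$, where $P=(c,a,b)$ is a labelled parallelogram in $K_m$. For $e\in E$ and $\eps\in\{\pm1\}^k$ define, by descending induction on $j$,
\begin{equation}\label{lift}
\begin{gathered}
x_m(\eps):=c+\eps_{k-1}a+\eps_kb,\\
\varphi_j(\eps):=\mu_j(x_j(\eps)),\qquad
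x_{j-1}(\eps):=x_j(\eps)+\big(\varphi_j(\eps)+h_j\eps_j\big)u_j .
\end{gathered}
\end{equation}
Lemma \ref{half} gives $x_j(\eps)\in\partial K_j$ for all $j$. In particular, the $2^k$ points $x_0(\eps)$ lie on $\partial K$. The functions $x_j$ and $\varphi_j$ depend only on $\eps_{j+1},\dots,\eps_k$.

The monomials $\eps_I=\prod_{i\in I}\eps_i$, $I\subset\{1,\dots,k\}$, form an orthogonal basis of the space of real functions on $\{\pm1\}^k$. Let $R$ be the span of those with $|I|\geq3$, and let $\mathrm{pr}_R$ be the orthogonal projection onto $R$. The \emph{defect} is the continuous map
\[
\sigma:E\to R,\qquad\sigma(e):=\mathrm{pr}_R\Big(\sum_{j=1}^m\eps_j\varphi_j\Big).
\]
Let $E_0\subset E$ be the subset on which $\lambda_a\geq\frac14$ and $\lambda_b\geq\frac14$.

\begin{lm}\label{zero}
If $e\in E_0$ and $\sigma(e)=0$, then the points $x_0(\eps)$ are the vertices of a $k$-parallelotope inscribed in $K$, of volume at least $c_kr^k$.
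\end{lm}

\begin{proof}
Every monomial occurring in $\eps_j\varphi_j$ has least index $j$, so different summands cannot cancel. Hence $\sigma(e)=0$ means that no $\varphi_j$ contains a monomial of degree at least $2$. By (\ref{lift}), $x_0$ is then the restriction of an affine map. Its linear part is block triangular, with diagonal blocks $h_1,\dots,h_m$ and $(a,b)$. The image of $[-1,1]^k$ therefore has volume $\area(P)\prod_j2h_j$.

By Lemma \ref{half}, $K_j$ contains a ball of radius $2^{-j}r$, and $2h_j\geq2^{1-j}r$. By Lemma \ref{plane}, $\area(P)\geq\frac{\pi}{49}4^{-m}r^2$. The product of these bounds is $c_kr^k$.
\end{proof}

Let $G=(\Z/2)^m\times D_4$ be the group generated by the sign changes of the $k$ coordinates and the transposition of the last two; here $D_4$ has order $8$. It acts freely on $E$, by changing the signs of the $u_j$ and by signed permutations of $(a,b)$. It acts on $R$ through its action on $\{\pm1\}^k$.

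\begin{re}
The map $\sigma$ is $G$-equivariant.
\end{re}

Indeed, an element of $G$ does not change the bodies $K_j$, and it relabels the points $x_j(\eps)$ by the corresponding signed permutation of $\eps$. Replacing $u_j$ by $-u_j$ also changes the sign of $\mu_j$, and this sign is accounted for by the factor $\eps_j$ in the definition of $\sigma$.

\section{An existence criterion}

All cohomology groups have coefficients in $\F_2$. The \emph{Euler class} $e(\xi)$ of a real vector bundle $\xi$ is its top Stiefel--Whitney class. It is natural, it is multiplicative for direct sums, and it vanishes if $\xi$ has a nowhere vanishing section \cite{MS}.

Let $V$ be the Stiefel manifold of orthonormal frames $(u_1,\dots,u_m,q_1,q_2)$ in $\R^n$, with its free action of $G$. Put
\[
Y:=V/G,\qquad\xi_{n,k}:=V\times_GR\longrightarrow Y .
\]
This bundle does not depend on the convex body.

\begin{lm}\label{retr}
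There is a $G$-equivariant retraction $\kappa:E\to E_0$.
\end{lm}

\begin{proof}
The closed sets $\{\lambda_a\leq\frac14\}$ and $\{\lambda_b\leq\frac14\}$ are disjoint by Lemma \ref{plane}(1). On the first one, keep $u_1,\dots,u_m,Q$, and replace $P$ by the parallelogram of Remark \ref{param} with the same basis $(q_1,q_2)$ and with $\lambda_a=\frac14$. The new point lies in $E_0$, again by Lemma \ref{plane}(1). On the second set do the same with the roles of $a$ and $b$ exchanged. On $E_0$ take the identity.

These maps are continuous and agree on overlaps. The construction commutes with all sign changes and with the exchange of $a$ and $b$.
\end{proof}

\begin{lm}\label{polar}
There is a $G$-equivariant map $\pi:E\to V$ such that the induced map $\bar\pi^*:H^*(Y)\to H^*(E/G)$ is an isomorphism.
\end{lm}

\begin{proof}
Regard $(a,b)$ as a linear isomorphism $M:\R^2\to Q$. Let $\pi(e)$ consist of $u_1,\dots,u_m$ and the columns of the polar factor $M(M^*M)^{-1/2}$. Taking the polar factor commutes with right multiplication by $\mathrm O(2)$, so $\pi$ is equivariant.

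Write $M=UT$, with $U$ an isometry and $T$ upper triangular with positive diagonal. By Remark \ref{param}, the map $e\mapsto(u_1,\dots,u_m,U,\lambda_a)$ is a homeomorphism $E\to V\times(0,1)$. The polar factors of $U((1-t)T+t\,\mathrm{id})$, $0\leq t\leq1$, give a homotopy from $\pi$ to the projection onto $V$. Thus $\pi$ is a homotopy equivalence of the underlying spaces. Both actions are free, so comparing the Cartan--Leray spectral sequences proves the claim.
\end{proof}

\begin{pr}\label{crit}
Suppose $e(\xi_{n,k})\neq0$. Then every convex body $K\subset\R^n$ containing a ball of radius $r$ has an inscribed $k$-parallelotope of volume at least $c_kr^k$.
\end{pr}

\begin{proof}
Take the centre of the ball as origin, and suppose first that $K$ is strictly convex. If $\sigma$ had no zero on $E_0$, then $\sigma\circ\kappa$ would define a nowhere vanishing section of $E\times_GR=\bar\pi^*\xi_{n,k}$. This would give $\bar\pi^*e(\xi_{n,k})=0$, contradicting Lemma \ref{polar}. Hence Lemma \ref{zero} applies.

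In general, choose strictly convex bodies $K^{(i)}\supset K$ converging to $K$, and an inscribed parallelotope of volume at least $c_kr^k$ in each of them. Along a subsequence the centres and the edge vectors converge. The limiting vertices lie on $\partial K$. The volume bound passes to the limit, so the limiting edge vectors are linearly independent.
\end{proof}

\section{Computation of the Euler class}

By Proposition \ref{crit}, Theorem \ref{pos} is a consequence of the following result.

\begin{thm}\label{euler}
Let $m\geq1$, $k=m+2$ and $n\geq2^m+1$. Then $e(\xi_{n,k})\neq0$.
\end{thm}

We first reduce the statement to a question about one polynomial. Consider the flag manifolds
\[
F:=V/\big((\Z/2)^m\times\mathrm O(2)\big),\qquad\tilde F:=V/(\Z/2)^k .
\]
On $F$ there are tautological line bundles $L_1,\dots,L_m$ and a tautological plane bundle $\mathcal Q$. One has $\tilde F=\mathbb P(\mathcal Q)$, so we may regard $H^*(F)$ as a subring of $H^*(\tilde F)$. On $\tilde F$ the bundle $\mathcal Q$ splits as $\mathcal Q_1\oplus\mathcal Q_2$. Put
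\[
t_j:=w_1(L_j),\qquad x:=w_1(\mathcal Q_1),\qquad y:=w_1(\mathcal Q_2).
\]
We use the same letters for indeterminates over $\F_2$. For $J\subset\{1,\dots,m\}$ let $t_J:=\sum_{j\in J}t_j$, and define
\[
\rho(X):=\prod_{J\neq\emptyset}(X+t_J),\qquad
\Phi:=\rho(x)\,\rho(y)\,\big(\rho(x+y)+\rho(0)\big)\prod_{|J|\geq2}t_J .
\]

\begin{lm}\label{reduce}
If $\Phi$ does not belong to the ideal $(t_1^n,\dots,t_m^n,x^n,y^n)$, then $e(\xi_{n,k})\neq0$.
\end{lm}

\begin{proof}
Let $S$ be the bundle of traceless quadratic forms on $\mathcal Q$. A non-zero traceless form on a plane vanishes on an unordered pair of orthogonal lines, and this pair determines it up to a scalar. Thus $Y=\mathbb P(S)$. The tautological line bundle of $\mathbb P(S)$ is spanned by the product of the two coordinates, so it is associated with the character $\eps_{k-1}\eps_k$ of $G$. Call it $N$, and put $v:=w_1(N)$.

On $\tilde F$ one has $S\simeq\R\oplus(\mathcal Q_1\otimes\mathcal Q_2)$, so $w_1(S)=x+y$ and $w_2(S)=0$. By the projective bundle theorem, $H^*(Y)$ is a free $H^*(F)$-module with basis $1,v$, and
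\begin{equation}\label{rel}
v^2=(x+y)v .
\end{equation}

Write $L_J:=\bigotimes_{j\in J}L_j$. Sorting the monomials of $R$ according to whether they contain none, one or both of $\eps_{k-1},\eps_k$, we get
\[
\xi_{n,k}\simeq\bigoplus_{|J|\geq3}L_J\ \oplus\bigoplus_{|J|\geq2}(L_J\otimes\mathcal Q)\ \oplus\bigoplus_{|J|\geq1}(L_J\otimes N).
\]
Hence $e(\xi_{n,k})=\alpha\,\rho(v)$, where
\[
\alpha:=\prod_{|J|\geq3}t_J\prod_{|J|\geq2}(x+t_J)(y+t_J).
\]
By (\ref{rel}), $\rho(v)=\rho(0)+\beta v$, where $\beta$ is the polynomial $(\rho(x+y)+\rho(0))/(x+y)$. Both $\alpha$ and $\beta$ are symmetric in $x,y$, so they define classes on $F$. Thus $e(\xi_{n,k})=0$ implies $\alpha\beta=0$ in $H^*(F)\subset H^*(\tilde F)$.

The inclusion $\iota:\tilde F\to(\R\mathbb P^{n-1})^k$ identifies $\tilde F$ with the transversal zero locus of the $\binom k2$ pairwise inner products. Its Poincar\'e dual is therefore
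\[
\Delta:=(x+y)\prod_{i<j}(t_i+t_j)\prod_j(x+t_j)(y+t_j).
\]
If $\alpha\beta$ vanishes on $\tilde F$, the projection formula gives $\Delta\alpha\beta=\iota_*\iota^*(\alpha\beta)=0$ in
\[
H^*\big((\R\mathbb P^{n-1})^k\big)=\F_2[t_1,\dots,t_m,x,y]/(t_1^n,\dots,t_m^n,x^n,y^n).
\]
Since $\Delta\alpha\beta=\Phi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Let $\delta(z_1,\dots,z_l)$ be the product of all non-zero linear forms in $z_1,\dots,z_l$ over $\F_2$. Moore's determinant formula states that
\begin{equation}\label{moore}
\delta(z_1,\dots,z_l)=\sum_{\gamma\in\mathfrak S_l}z_{\gamma(1)}\,z_{\gamma(2)}^2\,z_{\gamma(3)}^4\cdots z_{\gamma(l)}^{2^{l-1}} .
\end{equation}
Write $t=(t_1,\dots,t_m)$. Grouping the linear forms by their $x$- and $y$-coefficients gives
\[
\delta(t,x)=x\,\rho(0)\rho(x),\qquad
\delta(t,x,y)=xy(x+y)\,\rho(0)\rho(x)\rho(y)\rho(x+y).
\]
Consequently
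\begin{equation}\label{two}
t_1\cdots t_m\,\Phi=\frac{\delta(t,x,y)}{xy(x+y)}+\frac{\delta(t,x)}{x}\cdot\frac{\delta(t,y)}{y}.
\end{equation}
By (\ref{moore}), the coefficient of $t_1^2t_2^4\cdots t_m^{2^m}$ in the first summand is
\[
\frac{x^{2^{m+1}}y+xy^{2^{m+1}}}{xy(x+y)}=\sum_{i+j=2^{m+1}-2}x^iy^j ,
\]
which contains $x^{2^m}y^{2^m-2}$. The second summand of (\ref{two}) has degree $2^m-1$ in $x$, so it cannot cancel this term. Hence the monomial
\[
t_1\,t_2^3\cdots t_m^{2^m-1}\,x^{2^m}y^{2^m-2}
\]
occurs in $\Phi$. All its exponents are at most $2^m\leq n-1$, and Lemma \ref{reduce} applies.
\end{proof}

\noindent{\bf Example.} For $k=n=3$ the monomial is $t_1x^2$, and we recover the existence statement of Proposition \ref{BR}. For $k=4$ and $n=5$ the bundle has rank $5$, and the monomial is $t_1t_2^3x^4y^2$.

\section{Convex bodies without inscribed parallelotopes}

\subsection{Cubic and quartic forms}

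For vectors $q_1,\dots,q_n$ and a set $I\subset\{1,\dots,n\}$, we denote by $q_I$ the list of the $q_i$ with $i\in I$.

\begin{dt}
Let $A$ and $B$ be symmetric multilinear forms on $\R^n$, of orders $3$ and $4$. The pair $(A,B)$ is \emph{admissible} if there is no orthonormal basis $(q_1,\dots,q_n)$ such that
\[
A(q_I)=0\ \text{ whenever }|I|=3,\qquad B(q_I)=0\ \text{ whenever }|I|=4 .
\]
\end{dt}

\begin{pr}[Sober\'on {\cite[Theorems 2 and 3]{So}}]\label{sob}
Admissible pairs exist on $\R^4$. Explicitly, for every sufficiently small $\tau>0$, the polarizations of
\begin{gather*}
2x_0^2(x_1+x_2+x_3)+x_0(x_1^2+2x_2^2+4x_3^2)+6\tau x_1x_2x_3,\\
\big(x_0^2+2x_0(x_1+x_2+x_3)+x_1^2+2x_2^2+4x_3^2\big)^2
\end{gather*}
form an admissible pair.
\end{pr}

\begin{lm}\label{generic}
Admissible pairs exist on $\R^n$ for every $n\geq5$.
\end{lm}

\begin{proof}
For a fixed basis, the numbers $A(q_I)$ and $B(q_I)$ are $\binom n3+\binom n4$ independent linear functions of $(A,B)$. Their common kernels form a vector bundle over $\mathrm O(n)$. The non-admissible pairs are the image of its total space under a smooth map. Since $\dim\mathrm O(n)=\binom n2<\binom n3+\binom n4$, this image has measure zero.
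\end{proof}

\subsection{Mixed derivatives on a parallelotope}

Let $P\subset\R^n$ be the parallelotope with vertices $p+\sum_i\eps_is_iq_i$, where the $q_i$ are linearly independent unit vectors and $s_i>0$. For $I\subset\{1,\dots,n\}$, let $\nu_I$ be the distribution of $p+\sum_i\theta_is_iq_i$, where the $\theta_i$ are independent, uniform on $[-1,1]$ for $i\in I$, and uniform on $\{\pm1\}$ for $i\notin I$. This is a probability measure on $P$ with barycentre $p$.

\begin{lm}\label{avg}
Let $g$ be a $C^4$ function on a neighbourhood of $P$ which vanishes at all vertices of $P$. Then
\[
\int D^{|I|}g(x)(q_I)\,d\nu_I(x)=0\qquad\text{for }1\leq|I|\leq4 .
\]
\end{lm}

\begin{proof}
Apply the fundamental theorem of calculus in each variable $\theta_i$ with $i\in I$. The integral becomes
\[
\frac{1}{2^n\prod_{i\in I}s_i}\sum_{\eps\in\{\pm1\}^n}\eps_I\,g\Big(p+\sum_i\eps_is_iq_i\Big),
\]
and every term of this sum is zero.
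\end{proof}

The lengths $s_i$ enter this identity only through the probability measure $\nu_I$. For this reason the next argument needs no lower bound on them.

\begin{thm}\label{perturb}
Let $(A,B)$ be an admissible pair on $\R^n$, and put
\[
f_0(x):=A(x,x,x)+B(x,x,x,x).
\]
Let $\Omega$ be the closed ball of radius $2$ centred at $0$. There is $\eta_0>0$ such that, whenever $0<\eta<\eta_0$ and $\|f-f_0\|_{C^4(\Omega)}<\eta_0$, the set
\[
K_{\eta,f}:=\{x\in\Omega\ :\ |x|^2+\eta f(x)\leq1\}
\]
is a convex body with positively curved boundary and without inscribed $n$-parallelotopes.
\end{thm}

\begin{proof}
Put $g(x):=|x|^2-1+\eta f(x)$. If $\eta_0$ is small, then $g$ has positive definite Hessian on $\Omega$, is negative at $0$, and is positive on $\partial\Omega$. Hence $K_{\eta,f}$ is a convex body whose boundary is the regular, positively curved level set $\{g=0\}$.

Suppose that no $\eta_0$ excludes inscribed parallelotopes. Then there is a sequence of pairs $(\eta,f)$, with $\eta>0$, $\eta\to0$ and $f\to f_0$ in $C^4(\Omega)$, such that each $K_{\eta,f}$ has an inscribed $n$-parallelotope. Denote its data by $p,q_i,s_i$, suppressing the index of the sequence.

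Lemma \ref{avg} for $|I|=1$ and $|I|=2$ gives
\[
\langle p,q_i\rangle=O(\eta),\qquad\langle q_i,q_j\rangle=O(\eta)\quad(i\neq j).
\]
Along a subsequence, $(q_1,\dots,q_n)$ therefore converges to an orthonormal basis $(\bar q_1,\dots,\bar q_n)$, and $p\to0$.

For $|I|\in\{3,4\}$ one has $D^{|I|}g=\eta D^{|I|}f$. Dividing the identity of Lemma \ref{avg} by $\eta$ and using $f\to f_0$, we obtain
\[
\int D^{|I|}f_0(x)(q_I)\,d\nu_I(x)\longrightarrow0 .
\]
For $|I|=4$ this integral equals $24B(q_I)$. For $|I|=3$ the integrand is affine in $x$, so the integral equals $6A(q_I)+24B(p,q_I)$. In the limit, $B(\bar q_I)=0$ for all $|I|=4$ and $A(\bar q_I)=0$ for all $|I|=3$. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
For $n\geq4$, take an admissible pair from Proposition \ref{sob} or Lemma \ref{generic}, and apply Theorem \ref{perturb} with $f=f_0$. The boundary of the resulting body is a regular component of a quartic hypersurface, so it is real analytic.

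For $n=3$, existence follows from Proposition \ref{BR} or Theorem \ref{pos}. For $n=2$, take $\lambda_a=\frac14$ in Remark \ref{param}, apply Lemma \ref{plane}, and approximate by strictly convex bodies. The case $n=1$ is trivial.
\end{proof}

\end{document}
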